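# Optimal congruences for traces of singular moduli at every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerzhoy proved that Zagier's twisted Hecke traces of singular moduli satisfy $A_m(D,p^{2n}d)\equiv0 \pmod{p^n}$ when $(\frac Dp)=(\frac{-d}p)$. For $p\nmid mdD$ we determine the best possible modulus for every prime $p$ and every $n\ge1$. It is $2^{4n+8}$, $3^{3n+3}$, $5^{2n+1}$, $7^{2n}$, $11^{2n}$ for $p\le 11$, and exactly $p^n$ for every $p\ge13$. We also find the best modulus in the inert case and give explicit moduli in the ramified cases. For $p\ge13$ we show that the traces satisfy a recurrence of order $\lfloor p/12\rfloor$ modulo $p^{2n}$.

## 1. Introduction

### 1.1 Notation

Let $D>0$ and $-d<0$ be discriminants; $D=1$ counts as fundamental. Let $f_d=q^{-d}+\sum A(D,d)q^D$ and $g_D=q^{-D}+O(1)$ be Zagier's forms of weights $1/2$ and $3/2$. As in [Z] and [G1], the integer $A_m(D,d)$ is the coefficient of $q^D$ in $f_d|T(m)$. It is also minus the coefficient of $q^d$ in $g_D|T(m)$.

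Let $J_m=q^{-m}+O(q)\in\mathbb Z[j]$. For fundamental $D$ we have ([Z]; see also [DIT])
$$A_m(D,d)=\operatorname{Tr}(J_m),\qquad \operatorname{Tr}(F):=\frac1{\sqrt D}\sum_Q\frac{\chi_D(Q)}{w_Q}F(E_Q).\tag{1}$$
Here $Q$ runs over the classes of positive definite binary quadratic forms of discriminant $-dD$, primitive or not. The curve $E_Q$ is the associated CM elliptic curve, $w_Q=|\operatorname{Aut}E_Q|/2$, and $\chi_D$ is the genus character. Put $\mathbf t(d)=A(1,d)$, and let $H(d)$ be the Hurwitz class number.

Fix a prime $p$, with valuation $v$ normalized by $v(p)=1$. A discriminant is *$p$-fundamental* if its quotient by $p^2$ is not a discriminant. **Throughout, $D$ and $-d$ are $p$-fundamental**, and
$$\varepsilon=\Big(\frac Dp\Big),\qquad \delta=\Big(\frac{-d}p\Big),\qquad t=v(m),\qquad a_n=A_m(D,p^{2n}d).$$

### 1.2 Previous results

Ahlgren and Ono [AO] proved that $p\mid\mathbf t(p^2d)$ when $\delta=1$. Ono [O, Problem 7.30 and Example 7.15] asked for extensions to prime powers, and for an explanation of the larger moduli observed for $p\le11$.

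* **Arbitrary primes.** Edixhoven [E], Jenkins [J], Guerzhoy [G1] and Ahlgren [A] obtained congruences modulo $p^n$. For fundamental discriminants, [G1, Theorem 1] gives $p^n\mid a_n$ if $\delta=\varepsilon$, and $p^n\mid a_{n+1}-\varepsilon a_n$ if $\delta=-\varepsilon\ne0$. (The factor $\varepsilon$ is missing from the arXiv statement, but it is what the proof gives.)
* **Small primes, qualitatively.** By [G1, Theorem 2], $p^{-n}a_n\to0$ if $p\le11$, $m=1$ and $\delta=\varepsilon\ne0$.
* **The prime 2.** Boylan [Bo] proved congruences for $\mathbf t(4^nd)$ modulo $2^{4n+1}$.
* **Small odd primes.** The strongest result I know of is Guerzhoy's recent [G2], which extends work of Bruinier and Ono [BO]. It describes the $p$-adic limit of $\pm a_n$ for $m=1$. For $p=3,5,7,11,13$ it gives the asymptotic rates of convergence $3n,2n,2n,2n,n$. As noted there, the method does not give a specific modulus. On numerical evidence, partly due to Beazer [Be], [G2] suggests the modulus $3^{3n+3}$ for $p=3$ and $D=1$.

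### 1.3 New results

Let $e$ be the least value of $|\operatorname{Aut}E|/2$ over the supersingular curves $E/\overline{\mathbb F}_p$. Put
$$s=\Big\lceil\frac{p-1}{p+1}\,e\Big\rceil-1,\qquad \lambda(n)=e-1+s(n-1).$$

| $p$ | 2 | 3 | 5 | 7 | 11 | $\ge13$ |
|---|---|---|---|---|---|---|
| $e$ | 12 | 6 | 3 | 2 | 2 | 1 |
| $s$ | 3 | 2 | 1 | 1 | 1 | 0 |
| $n+\lambda(n)$ | $4n+8$ | $3n+3$ | $2n+1$ | $2n$ | $2n$ | $n$ |

Define $X_n$ and $\mu$ by the next table, whose last six columns give $\mu$.

| Case | Condition | $X_n$ | $p=2$ | 3 | 5 | 7 | 11 | $\ge13$ |
|---|---|---|---|---|---|---|---|---|
| S | $\delta=\varepsilon\ne0$ | $a_n$ | 0 | 0 | 0 | 0 | 0 | 0 |
| I | $\delta=-\varepsilon\ne0$ | $a_{n+1}-\varepsilon a_n$ | 4 | 1 | 0 | 0 | 0 | 0 |
| R1 | $\delta=0\ne\varepsilon$ | $a_n-\varepsilon a_{n-1}$ | 7 | 4 | 1 | 1 | 1 | 0 |
| R2 | $\varepsilon=0\ne\delta$ | $a_n$ | 6 | 3 | 2 | 1 | 1 | 1 |
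| R3 | $\varepsilon=\delta=0$ | $a_n$ | 3 | 2 | 1 | 0 | 0 | 0 |

**Theorem 1.** *For every prime $p$, all $m,D,d$ and all $n>t$,*
$$v(X_n)\ \ge\ n+\lambda(n-t)-\mu.$$
*In case R1, the entries $7$ and $4$ may be replaced by $6$ and $3$, unless $\mathbb Q(\sqrt{-dD})$ is $\mathbb Q(\sqrt{-1})$, respectively $\mathbb Q(\sqrt{-3})$.*

For $p\ge13$ this is the known elementary bound. For those primes the new results are Theorems 2 and 3.

**Theorem 2 (optimality).** *Consider either of the cases S and I.*

**(a)** *For every prime $p$ and every $n\ge1$ there is a $d$ for which equality holds in Theorem 1 with $m=D=1$.*

**(b)** *Let $p\le11$ and $m=1$, and let $D$ be fundamental. Then equality holds either for all $n\ge1$ or for none. In case S it holds if and only if $\operatorname{Tr}(1/(j-\alpha_0))$ is a $p$-adic unit. Here $\alpha_0=0$ for $p=2,5$ and $\alpha_0=1728$ for $p=3,7,11$.*

**(c)** *In case S, let $D$ be fundamental and let $N$ be the number of classes of forms of discriminant $-dD$. If $p>12N$, then for every $n\ge1$ there is an $m\le p/12$ with $v(A_m(D,p^{2n}d))=n$.*

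**(d)** *For every $p\ge13$ there is a $d$ with $\delta=1$ such that $v(\mathbf t(p^{2n}d))=n$ for infinitely many $n$. Thus the conclusion of* [G1, Theorem 2] *holds if and only if $p\le11$.*

So the larger moduli observed by Ono occur exactly when every supersingular curve in characteristic $p$ has extra automorphisms. I do not claim optimality in the ramified cases.

For large primes, a recurrence takes the place of the higher congruences.

**Theorem 3.** *Let $p\ge13$ and $M=\lfloor p/12\rfloor$. There is a monic polynomial $\sum_{k=0}^MP_kZ^k\in\mathbb Z_p[Z]$, depending only on $p$ and with $P_0$ a unit, such that*
$$\sum_{k=0}^MP_k\,p^{-k}X_{n+k}\equiv0\pmod{p^{2n-t}}$$
*for all $m,D,d$ and $n>t$ in cases S, I and R3. In cases R1 and R2 the same holds modulo $p^{2n-t-1}$.*

For example, there is a single $u\in\mathbb Z_{13}^\times$ such that
$$\mathbf t(13^{2n+2}d)\equiv13u\,\mathbf t(13^{2n}d)\pmod{13^{2n+1}}$$
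for all $n\ge1$ and all $d$ with $(\frac{-d}{13})=1$. This is an analogue of the congruences of Atkin and O'Brien [AtO] for the coefficients of $j$.

**Corollary 4.** *Let $\mathbf t_\infty(d)=\lim_n\mathbf t(p^{2n}d)\in\mathbb Z_p$. For $n\ge1$, the valuation of $\mathbf t(p^{2n}d)-\mathbf t_\infty(d)$ is at least the following, and the first two rows are best possible.*

| $p$ | 2 | 3 | 5 | 7 | 11 | $\ge13$ |
|---|---|---|---|---|---|---|
| $\delta=1$ | $4n+8$ | $3n+3$ | $2n+1$ | $2n$ | $2n$ | $n$ |
| $\delta=-1$ | $4n+4$ | $3n+2$ | $2n+1$ | $2n$ | $2n$ | $n$ |
| $\delta=0$ | $4n+5$ | $3n+2$ | $2n+2$ | $2n+1$ | $2n+1$ | $n+1$ |

*The limit is $0$ if $\delta=1$. It is $\frac{24}{p-1}(1-\delta)H(d)$ if $p\in\{2,3,5,7,13\}$.*

The values of the limits are known [BO, Bo, G2]. The entry $4n+5$ is Boylan's bound after a shift of $n$, and the other two entries for $p=2$ improve his $4n+1$.

These results also settle the modulus $3^{3n+3}$ suggested in [G2]. It is correct for $\delta=1$, and for $\delta=0$ when $d/3$ is not a square. For $\delta=-1$ it must be lowered to $3^{3n+2}$; for instance, $\mathbf t(36)-12=3^5\cdot631856$.

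### 1.4 Method

We prove an exact identity $X_n=p^n\Lambda(J_m|U^n)$, where $\Lambda$ is a sum over finitely many CM points that do not depend on $n$. We then estimate $J_m|U^n$ in the basis $(j-\alpha)^{-k}$, with $\alpha$ supersingular.

Several ingredients have precedents. In case S the identity is a global form of Edixhoven's sum over Serre–Tate parameters [E]. The basis goes back to Deligne and Dwork [Dw], and the matrix estimate is of the type used by Wan [W]. The exponents $\lambda(n)$ are those found by Lehner [L] and Atkin [At] for the coefficients of $j$. The valuations of CM points in §3 are those of Gross's quasi-canonical lifts [Gr].

## 2. The operator $U$

### 2.1 Canonical subgroups

Fix an embedding $\overline{\mathbb Q}\subset\mathbb C_p$. Let $\mathbb K$ be the unramified quadratic extension of $\mathbb Q_p$, and let $W$ be its ring of integers.

Choose a set $\Sigma\subset W$ containing one lift of each supersingular invariant and stable under the Frobenius automorphism $\alpha\mapsto\alpha'$. We take $\Sigma=\{0\}$ for $p=2$ and $\Sigma=\{1728\}$ for $p=3$. For $p\ge5$ we use the lifts $0$ and $1728$ whenever these are supersingular.

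Let $2e_\alpha$ be the number of automorphisms of the supersingular curve corresponding to $\alpha$. Then $e=\min e_\alpha$, and exactly $M=\lfloor p/12\rfloor$ elements of $\Sigma$ have $e_\alpha=1$.

For $x\in\mathbb P^1(\mathbb C_p)$ put
$$h(x)=\min\{1,\ v(x-\alpha)/e_\alpha\}$$
if $v(x-\alpha)>0$ for some $\alpha\in\Sigma$, and $h(x)=0$ otherwise. Then $h(E):=h(j(E))$ is the valuation of the Hasse invariant of $E$, truncated at $1$. This follows from standard formulas:

* For $p\ge5$, we have $E_{p-1}=\Delta^ME_4^aE_6^b\,S(j)$ with $a,b\in\{0,1\}$. The roots of $S$ modulo $p$ are simple, and they are the supersingular invariants other than $0$ and $1728$.
* For $p=3$, the curve $y^2=x(x-1)(x-z)$ has Hasse invariant $-(z+1)$, and $j-1728=64(z+1)^2(z-2)^2(2z-1)^2/(z^2(z-1)^2)$.
* For $p=2$, the curve $y^2+zxy+y=x^3$ has Hasse invariant $z$, and $j=z^3(z^3-24)^3/(z^3-27)$.

We use the Katz–Lubin theory ([K, Theorems 3.1 and 3.10.7], [Bu, Theorem 3.3]) in the following form.

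**(K1)** A curve $E$ with $h(E)<p/(p+1)$ has a canonical subgroup $C_E$ of order $p$. Both $h(E)$ and $C_E$ are preserved by isogenies of degree prime to $p$. If $h(E)=0$, then $C_E$ is the $p$-torsion of the formal group. The map $E\mapsto(E,C_E)$ is an analytic section of $X_0(p)\to X(1)$ over $\{h<p/(p+1)\}$, defined over $\mathbb Q_p$. (It is constructed with an auxiliary level structure, and descends because it does not depend on that structure.)

**(K2)** Suppose $C\subset E$ has order $p$ and is not canonical, which includes every $C$ when $h(E)\ge p/(p+1)$. Then $h(E/C)=\min\{h(E)/p,\,1/(p+1)\}$, and $E[p]/C$ is the canonical subgroup of $E/C$.

**(K3)** With $h=h(E)$, the number $h(E/C_E)$ equals $ph$ if $h<\frac1{p+1}$. It is at least $\frac p{p+1}$ if $h=\frac1{p+1}$, and it equals $1-h$ if $\frac1{p+1}<h<\frac p{p+1}$.

By Kronecker's congruence, a $p$-isogeny takes the residue disc of $\alpha\in\Sigma$ to that of $\alpha'$.

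### 2.2 Expansions

Let $\mathcal F$ be the space of functions on $\{h<p/(p+1)\}$ that are defined over $\mathbb K$ and analytic apart from a possible pole at $\infty$. The letters $\phi,\psi$ denote the functions $(j-\alpha)^{-k}$ with $\alpha\in\Sigma$ and $k\ge1$. The *weight* of such a function is $i(\phi)=ke_\alpha$.

Each $F\in\mathcal F$ has a unique Mittag-Leffler expansion
$$F=(\text{a polynomial in }j)+\sum_\phi c_\phi(F)\,\phi,\qquad c_\phi(F)\to0.$$
We need two standard facts about it.

*The $q$-expansion principle.* The least valuation of a coefficient in this expansion equals the least valuation of a coefficient of the $q$-expansion of $F$. Indeed, a nonzero rational function of $j$ over $W/p$ has nonzero $q$-expansion.

*Cauchy's inequality.* Let $0<\rho<p/(p+1)$ be rational, and suppose $v(F)\ge b$ on the circle $v(j-\alpha)=e_\alpha\rho$. Then $v(c_\phi(F))\ge b+\rho\,i(\phi)$ for all $\phi=(j-\alpha)^{-k}$.

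Define
$$(F|U)(E)=\frac1p\sum_{C\ne C_E}F(E/C),\qquad (F|V)(E)=F(E/C_E).$$
We apply $V$ only to polynomials in $j$, and then $F|V\in\mathcal F$. By (K2), $F|U$ involves only the values of $F$ on $\{h\le1/(p+1)\}$. It lies in $\mathcal F$ whenever $F$ is defined over $\mathbb K$ and analytic there, apart from a pole at $\infty$. On $q$-expansions, $U$ and $V$ are the usual operators [K, §3.11].

Since $\psi|U$ vanishes at $\infty$, we may write $\psi|U=\sum_\phi u_{\phi\psi}\,\phi$.

**Lemma 5.** *Let $\phi=(j-\alpha)^{-k}$ and $F\in W[j]$. Then $u_{\phi\psi}$ and $c_\phi(F|U)$ lie in $W$, and*
$$v(u_{\phi\psi})\ge\frac{p\,i(\phi)-i(\psi)}{p+1}-1,\qquad v(c_\phi(F|U))\ge\frac{p\,i(\phi)+e_\alpha}{p+1}-1.$$
*If $k=1$, then $\beta_\alpha:=c_\phi(j|U)$ has valuation exactly $e_\alpha-1$, and*
$$c_\phi(F|U)\equiv\beta_\alpha\,\frac{dF}{dj}(\alpha')\pmod{p^{e_\alpha}}.$$

*Proof.* Integrality follows from the $q$-expansion principle.

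Let $E$ lie on the circle $v(j-\alpha)=e_\alpha\rho$. By (K2), $v(j(E/C)-\alpha')=e_\alpha\rho/p$ for every $C\ne C_E$. So on this circle
$$v(\psi|U)\ge-1-i(\psi)\rho/p,\qquad v\big(((j-\alpha')^lG)|U\big)\ge-1+le_\alpha\rho/p$$
for all $G\in W[j]$ and $l\ge1$.

Apply Cauchy's inequality and let $\rho\to p/(p+1)$. The first estimate gives the bound for $u_{\phi\psi}$. The second, applied to $F-F(\alpha')$ with $l=1$, gives the bound for $c_\phi(F|U)$. With $l=2$ and $k=1$ it gives a valuation greater than $e_\alpha-1$. Taylor expansion of $F$ at $\alpha'$ then gives the congruence.

Finally, $p\,j|U+j|V$ is a polynomial in $j$, so $p\beta_\alpha=-c_\phi(j|V)$. By (K3), the function $(j-\alpha)(j|V-\alpha')$ has constant valuation $e_\alpha$ on the open annulus $\frac1{p+1}<h<\frac p{p+1}$ around $\alpha$. Its constant Laurent coefficient therefore has valuation $e_\alpha$. That coefficient is $c_\phi(j|V)$. ∎

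### 2.3 A stable lattice

Put $e^*=\max(e,2)$, $s^*=\max(s,1)$ and $\gamma(\phi)=\frac7{12}\max(0,\,i(\phi)-e^*)$. Let
$$L=\Big\{\sum c_\phi\phi:\ c_\phi\in W,\ v(c_\phi)\ge\gamma(\phi)\Big\}.$$
This is a torsion-free, $p$-adically complete $W$-module. Its series converge uniformly on $\{h\le1/2\}$, so $U$ can be applied to them term by term.

Let $L_1$ be the $W$-span of the $M$ functions of weight $1$. Thus $L_1=0$ for $p\le11$. For $F\in W[j]$ put $R(F)=\sum_\phi c_\phi(F|U)\,\phi$.

**Lemma 6.** *We have $L|U\subset L_1+p^{s^*}L$ and $R(F)\in L_1+p^{e^*-1}L$.*

*Proof.* The coefficients of weight $1$ are integral by Lemma 5. Every other $\phi$ has $i(\phi)=e^*+x$ with $x\ge0$. Put $y=\max(0,\,i(\psi)-e^*)$ and $\kappa=\frac{p-1}{p+1}e^*-1$. Lemma 5 gives
$$v(u_{\phi\psi})+\gamma(\psi)-\gamma(\phi)\ \ge\ \kappa+\Big(\frac p{p+1}-\frac7{12}\Big)x+\Big(\frac7{12}-\frac1{p+1}\Big)y.\tag{2}$$
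We claim that the left side is at least $s^*$, and greater than $s^*$ if $y>0$.

If $x=y=0$, the left side is an integer and $\lceil\kappa\rceil=s^*$. Otherwise the right side suffices:

* For $p\le5$, we have $\kappa=s^*$, and both coefficients are positive.
* For $p=7$, we have $\kappa=1/2$, the coefficients are $7/24$ and $11/24$, and $x,y$ are even.
* For $p\ge11$, we have $\kappa\ge2/3$, and the coefficients are at least $1/3$ and $1/2$.

This proves the claim and the first inclusion.

For $p\le11$, Lemma 5 gives $v(c_\phi(F|U))\ge e-1+\frac p{p+1}x\ge e^*-1+\gamma(\phi)$. For $p\ge13$ it gives the lower bound $\frac p{p+1}(1+x)$. This rounds up to $1$ if $x=0$, and it is at least $1+\frac7{12}x$ if $x\ge1$. ∎

Comparing principal parts and constant terms gives $J_m|U=J_{m/p}+R(J_m)$, where $J_{m/p}=0$ if $p\nmid m$. Hence, for $n>t$,
$$J_m|U^n=\sum_{k=0}^tR(J_{m/p^k})\,|\,U^{n-1-k}\ \in\ p^{\lambda(n-t)}L.\tag{3}$$

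For $p\le11$, the only basis function of weight $e$ is $\phi_0=1/(j-\alpha_0)$.

**Lemma 7.** *For $p\le11$ and $n\ge1$, we have $v(c_{\phi_0}(J_1|U^n))=\lambda(n)$.*

*Proof.* The case $n=1$ is in Lemma 5. In view of (3) and the strict inequality established after (2), induction on $n$ applies once we know that $v(u_{\phi_0\phi_0})=s$.

The coefficient of $q^p$ in $\phi_0$ is the coefficient of $q$ in $\phi_0|U$. For $p\le7$ this is $u_{\phi_0\phi_0}$. For $p=11$ it is $u_{\phi_0\phi_0}+u_{1/j,\,\phi_0}$, and the second term is divisible by $11^2$ by Lemma 5.

Inverting the $q$-series of $j-\alpha_0$, one finds that this coefficient is
$$8\bmod16,\qquad 9\bmod27,\qquad15\bmod25,\qquad35\bmod49,\qquad44\bmod121$$
for $p=2,3,5,7,11$ respectively. In each case its valuation is $s$. ∎

## 3. The trace identity

In this section $D$ is fundamental.

### 3.1 Hecke relations

Let $T_{p^n}=\sum_{k=0}^np^kU^kV^{n-k}$ be the Hecke operator on $\mathbb Z[j]$, so that $J_m|T_{p^n}=\sum_{k=0}^{\min(n,t)}p^kJ_{mp^{n-2k}}$. Put
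$$y_n=\operatorname{Tr}(J_m|T_{p^n}),\qquad y_{-1}=0,\qquad b_n=A_m(p^{2n}D,d)\in\mathbb Z.$$
By (1), $y_n$ is the coefficient of $q^D$ in $f_d|T(m)T(p^n)$, and minus the coefficient of $q^d$ in $g_D|T(m)T(p^n)$. The formulas for the half-integral weight Hecke operators give
$$y_n=\sum_{k=0}^n\varepsilon^{n-k}p^kb_k=\sum_{k=0}^n\delta^{n-k}a_k.$$
This is the computation in the proof of [G1, Proposition 1], which uses only that $D$ and $-d$ are $p$-fundamental. Thus
$$a_n=y_n-\delta y_{n-1},\qquad p^nb_n=y_n-\varepsilon y_{n-1}.\tag{4}$$

Put $\eta=\varepsilon$ in cases S and R1, $\eta=\delta$ in case R2, and $\eta=0$ in case R3. Then (4) gives
$$X_n=\begin{cases}y_{n+1}-y_{n-1}=p^n(pb_{n+1}+\varepsilon b_n)&\text{in case I},\\ y_n-\eta\,y_{n-1}&\text{otherwise.}\end{cases}\tag{5}$$

### 3.2 The functional $\Lambda$

In case I, let $\Lambda(F)$ be $\operatorname{Tr}$ applied to the function $E\mapsto\sum_CF(E/C)$, where $C$ runs over all $p+1$ subgroups of order $p$. In the other cases let $\Lambda=\operatorname{Tr}$.

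Define $h_0$ to be $0$ in case S, $1/2$ in cases R1 and R2, and $1/(p+1)$ in cases I and R3. The one exception is that we take $h_0=1/4$ in case R3 when $p=2$.

**Proposition 8.** *The curves at which $\Lambda$ evaluates its argument satisfy $h\le h_0$, and*
$$X_n=p^n\Lambda(J_m|U^n)\qquad\text{for all }m,n\ge1.$$

*Proof.* A form $Q$ with $\chi_D(Q)\ne0$ has content $l$ prime to $D$. Then $d=l^2d'$ with $-d'$ a discriminant. Hence $p\nmid l$ and $(\frac{-d'}p)=\delta$.

The forms of content $l$ correspond to the curves $\mathbb C/\mathfrak a$ with $\mathfrak a\in\operatorname{Pic}\mathcal O$, where $\mathcal O$ is the order of discriminant $-d'D$ in $K=\mathbb Q(\sqrt{-dD})$. On these forms $w_Q$ is constant and $\chi_D(Q)=(\frac Dl)\chi(\mathfrak a)$. Here $\chi$ is the character of $\operatorname{Pic}\mathcal O$ attached to the extension $K(\sqrt D)=K(\sqrt{-d})$ of $K$.

We show that for every polynomial $F$ in $j$,
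$$\Lambda(F|V)=\begin{cases}(p+1)\operatorname{Tr}(F)&\text{in case I},\\ \eta\operatorname{Tr}(F)&\text{otherwise.}\end{cases}\tag{6}$$
It suffices to treat each $l$ separately. Let $E=\mathbb C/\mathfrak a$. Outside case R3, the order $\mathcal O$ is maximal at $p$.

*Case S.* The prime $p$ splits in $K$, so $h(E)=0$. We have $C_E=E[\mathfrak p]$, where $\mathfrak p=\{x\in\mathcal O:v(x)>0\}$. Thus $E/C_E=\mathbb C/\mathfrak a\mathfrak p^{-1}$. Since $\chi(\mathfrak p)=\eta$, (6) follows.

*Cases R1 and R2.* Here $p\mathcal O=\mathfrak p^2$ and $h(E)>0$. The curves $E$ and $E/E[\mathfrak p]$ are also related by an isogeny of degree prime to $p$, so they have the same value of $h$. By (K2) and (K3), this forces $E[\mathfrak p]=C_E$ and $h(E)=1/2$. Again $\chi(\mathfrak p)=\eta$, and (6) follows.

*Case I.* By (K1), a canonical subgroup of $E$ would be stable under $(\mathcal O/p)^\times=\mathbb F_{p^2}^\times$, which is impossible. By (K2), every $E/C$ has $h=1/(p+1)$, and its quotient by its canonical subgroup is $E$. This gives (6).

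*Case R3.* The conductor of $\mathcal O$ has valuation $k\ge1$. Let $\mathcal O'$ be the order containing $\mathcal O$ with index $p$, and let $E'=\mathbb C/\mathfrak a\mathcal O'$.

A canonical subgroup of $E'$, if there is one, is $\mathcal O'$-stable. This is clear if $h(E')=0$. Otherwise $\mathcal O'/p$ is local, hence additively generated by its units, and (K1) applies.

The kernel of the isogeny $E'\to E$ dual to the natural $p$-isogeny $E\to E'$ is not $\mathcal O'$-stable, because $\operatorname{End}E=\mathcal O$. So it is not canonical, and (K2) gives $E/C_E=E'$.

Induction on $k$, starting from the preceding cases, now shows that $h(E)$ is $0$, $p^{-k}/2$ or $p^{1-k}/(p+1)$, according as $p$ splits, ramifies or is inert in $K$. If $p=2$ is inert, then $k\ge2$ because $16\mid d'D$. Hence $h(E)\le h_0$.

Let $-d_0$ and $d_K$ be the discriminants of $\mathbb Q(\sqrt{-d})$ and $K$. By the conductor–discriminant formula, the conductor of $K(\sqrt D)/K$ has norm $d_0D/|d_K|$. This has valuation $2k$, since $v(d_0)=v(d')$. So $\chi$ does not factor through $\operatorname{Pic}\mathcal O'$. It therefore sums to zero on each fibre of $\operatorname{Pic}\mathcal O\to\operatorname{Pic}\mathcal O'$, and (6) follows.

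To finish, apply $\Lambda$ to the identity
$$p^nJ_m|U^n=J_m|T_{p^n}-(J_m|T_{p^{n-1}})|V,$$
which holds in $\mathcal F$ because it holds on $q$-expansions. Outside case I we get $y_n-\eta y_{n-1}$. In case I, the relation $T_{p^n}T_p=T_{p^{n+1}}+pT_{p^{n-1}}$ shows that we get
$$(y_{n+1}+py_{n-1})-(p+1)y_{n-1}=y_{n+1}-y_{n-1}.$$
By (5), the result is $X_n$ in every case. ∎

A weight $w_Q$ with $\chi_D(Q)\ne0$ is divisible by $p$ only if $(p,d'D)=(2,4)$ or $(3,3)$. This forces $D=1$ and case R1. Put $\omega=1$ if such a $Q$ occurs, $\omega=1/2$ if $p\mid D$, and $\omega=0$ otherwise.

**Lemma 9.** *We have $\Lambda(\phi)\in\mathbb K$ and $v(\Lambda(\phi))\ge-i(\phi)h_0-\omega$. Consequently*
$$\Lambda(L)\subset p^{-\mu^*}W,\qquad\text{where }\mu^*=\lfloor e^*h_0+\omega\rfloor.$$

*Proof.* Write $\Lambda(\phi)=(Y_+-Y_-)/\sqrt D$, where $Y_\pm$ collects the terms with $\chi_D(Q)=\pm1$. By the theory of complex multiplication, an automorphism of $\overline{\mathbb Q}$ preserves or interchanges these two sets of curves, according as it fixes or negates $\sqrt D$. Hence $\Lambda(\phi)\in\mathbb K$.

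Each value of $\phi$ that occurs has valuation at least $-i(\phi)h_0$. This proves the estimate when $p\nmid D$.

If $p\mid D$, then $Y_+$ and $Y_-$ are conjugate in the ramified extension $\mathbb K(\sqrt D)$, whose different is generated by $\sqrt D$. Write $Y_+=x+y\varpi$, with $x,y\in\mathbb K$ and $\varpi$ a uniformizer. Then $v(\Lambda(\phi))=v(y)\ge v(Y_+)-\frac12$, as required.

Finally, $\gamma(\phi)-i(\phi)h_0\ge-e^*h_0$ because $h_0<7/12$. The last assertion follows, since valuations on $\mathbb K$ are integers. ∎

For $p\le11$, $\mu^*$ is the number $\mu$ in the table of §1.3. For $p\ge13$, it is $0$ in cases S, I and R3, and $1$ in cases R1 and R2.

## 4. Proofs of Theorems 1 and 3

**Reduction to fundamental $D$.** Write $D=D_0r^2$ with $D_0$ fundamental, so that $p\nmid r$. Comparing principal parts gives
$$g_{D_0}|T(k)=\sum_{l\mid k}\Big(\frac{D_0}{k/l}\Big)\,l\,g_{l^2D_0}.$$
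By Möbius inversion, $r\,g_D$ is an integral combination of the forms $g_{D_0}|T(k)$ with $k\mid r$. Hence $A_m(D,\cdot)$ is a $\mathbb Z_p$-linear combination of functions $A_{m'}(D_0,\cdot)$ with $v(m')=t$. So it suffices to prove both theorems for fundamental $D$.

**Proof of Theorem 1.** For $p\le11$, combine Proposition 8, (3) and Lemma 9. The refinement in case R1 is the case $\omega=0$.

For $p\ge13$, use (4) and (5). They give $p^n\mid X_n$, except in case R2, where $X_n=p^nb_n-\delta p^{n-1}b_{n-1}$. ∎

Now let $p\ge13$, and let $\overline L_1$ be the image of $L_1$ in $L/pL$. It has dimension $M$. By Lemma 6, $U$ maps $L/pL$ into $\overline L_1$.

**Lemma 10.** *The operator $U$ is bijective on $\overline L_1$. For every $n\ge1$, the images of $J_1|U^n,\dots,J_M|U^n$ form a basis of $\overline L_1$.*

*Proof.* The $q$-expansion map modulo $p$ is injective on $\overline L_1$. If $e_\alpha=1$, then $1/(j-\alpha)\equiv E_{p-1}/(j-\alpha)$, and modulo $p$ this is a holomorphic modular form of weight $p-1$ and level one. Serre [S, Théorème 6] proved that $U$ is bijective on the space of such forms. This gives the first assertion.

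For the second assertion we may therefore take $n=1$. For $m\le M$ we have $J_m|U=R(J_m)$. By Lemma 5, its coordinates modulo $p$ are $\beta_\alpha\frac{dJ_m}{dj}(\alpha')$, and each $\beta_\alpha$ is a unit. The polynomial $dJ_m/dj$ has degree $m-1$ and unit leading coefficient $m$. So the determinant of the coordinates is a unit times a nonzero Vandermonde determinant. ∎

**Proof of Theorem 3.** Some monic polynomial in $U$ kills $L/pL$, so its $k$-th power kills $L/p^kL$. Thus $W[U]$ acts on each $L/p^kL$ through a finite ring. It follows that $\pi=\lim_kU^{k!}$ exists and is an idempotent commuting with $U$.

Write $L=L^0\oplus L^+$, where $L^0$ is the image of $\pi$ and $L^+$ is its kernel. By Lemma 10, $\pi$ reduces modulo $p$ to a projection onto $\overline L_1$. Hence $L^0$ is free of rank $M$, the operator $U$ is invertible on $L^0$, and
$$L_1+pL=L^0\oplus pL^+.$$
Lemma 6 now gives $L^+|U\subset pL^+$ and $R(F)\in L^0\oplus pL^+$.

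Let $P$ be the characteristic polynomial of $U$ on $L^0$. The Frobenius of $W$ acts semilinearly on $L$ and commutes with $U$, so $P\in\mathbb Z_p[Z]$. By the formula in (3), $J_m|U^nP(U)\in p^{n-t}L$. Apply $p^n\Lambda$, and use Proposition 8 and Lemma 9. ∎

## 5. Proof of Theorem 2

### 5.1 The primes $p\le11$

By (3) and Lemma 7, $J_1|U^n=p^{\lambda(n)}\sum c_\phi\phi$, where the series lies in $L$ and $c_{\phi_0}$ is a unit.

If $\phi\ne\phi_0$, then $x=i(\phi)-e$ is at least $12,6,3,2,1$ for $p=2,3,5,7,11$ respectively. In cases S and I, Lemma 9 then gives
$$v(c_\phi\Lambda(\phi))\ge\Big(\frac7{12}-h_0\Big)x-eh_0>-\mu.$$
So equality holds in Theorem 1 if and only if $v(\Lambda(\phi_0))=-\mu$. This condition does not depend on $n$, which proves (b).

For (a) we give examples with $D=m=1$.

*Case S.* Take $d=7,8,4,3,7$ for $p=2,3,5,7,11$. Then $\operatorname{Tr}(\phi_0)$ has a single term. This term is a unit, because the curve has ordinary reduction and $p\nmid w_Q$.

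*Case I, $p=11$.* Take $d=3$. All twelve invariants $j(E/C)$ reduce to $0$. So $\Lambda(\phi_0)\equiv-4/1728$ is a unit.

*Case I, $p\le7$.* By (5), $b_1=\sum_{k\ge0}(-p)^k\,p^{-k-1}X_{k+1}$. Theorem 1 therefore gives
$$b_1\equiv X_1/p\pmod{p^{\lambda(1)-\mu+1}}.$$
It suffices to find $d$ with $\delta=-1$ and $v(A(p^2,d))=7,4,2,1$ for $p=2,3,5,7$ respectively. The following values do this:
$$A(4,3)=2^7\cdot209,\qquad A(9,4)=3^4\cdot631852,$$
$$A(25,3)\equiv50\pmod{125},\qquad A(49,4)\equiv28\pmod{49}.$$
They are read off from the coefficient of $q^p$ in the logarithms of Borcherds' products (see [Z])
$$E_4=\prod_{k\ge1}(1-q^k)^{A(k^2,3)+8},\qquad E_6=\prod_{k\ge1}(1-q^k)^{A(k^2,4)+12}.$$

### 5.2 The primes $p\ge13$

In cases S and I we have $\Lambda(L)\subset W$. By Proposition 8 and Lemma 10, the following two conditions are equivalent for each $n\ge1$:

1. $v(X_n)=n$ for some $m\le M$.
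2. $\Lambda(1/(j-\alpha))$ is a unit for some $\alpha\in\Sigma$ with $e_\alpha=1$.

Condition 2 does not involve $n$. Write $\bar\jmath_Q\in\overline{\mathbb F}_p$ for the reduction of $j(E_Q)$.

**Case S.** The curves $E_Q$ are the canonical lifts of their ordinary reductions, so the $\bar\jmath_Q$ are distinct. Thus
$$\sum_Q\frac{\chi_D(Q)}{w_Q}\,\frac1{\bar\jmath_Q-Z}$$
is a nonzero rational function of $Z$. It has at most $N-1$ finite zeros and no supersingular pole. So condition 2 holds if $N\le M$. This proves (c).

We next find, for $D=1$, a fundamental discriminant $-d$ with $\delta=1$ and class number at most $M$. For $p=13,17,19,23,29,31$, take $d=3,4,3,7,4,3$.

For $p\ge37$, consider the fields $\mathbb Q(\sqrt{x^2-4p})$ with $x=1,\dots,12$. In each of them, $p$ splits into principal primes. If one of them is $\mathbb Q(\sqrt{-1})$ or $\mathbb Q(\sqrt{-3})$, we are done. Otherwise the twelve fields are distinct, because an element of norm $p$ is unique up to sign and conjugation. The singular moduli of their maximal orders reduce to distinct elements of $\mathbb F_p$. So their class numbers sum to at most $p$, and one of them is at most $M$.

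**Case I.** Let $D=1$, and let $-d$ be fundamental with $\delta=-1$ and class number $N$. If $\alpha$ does not reduce to any of the $\bar\jmath_Q^{\,p}$, then
$$\Lambda\Big(\frac1{j-\alpha}\Big)\equiv\sum_Q\frac1{w_Q}\,\frac1{\bar\jmath_Q^{\,p}-\alpha}\pmod p.$$
Suppose $2N\le M$. The right side is then a nonzero rational function of $\alpha$, because $\sum_Q1/w_Q$ is a unit. It has at most $N-1$ finite zeros, and at most $N$ values of $\alpha$ were excluded. So condition 2 holds whenever $2N\le M$.

We now find a suitable $d$ for each $p$.

*If $p\not\equiv1\pmod{12}$,* take $d=3$ or $d=4$ with $\delta=-1$. The sum has one term, and $\bar\jmath_Q\in\{0,1728\}$. So every $\alpha$ with $e_\alpha=1$ works.

*If $p\equiv1\pmod{12}$ and $p\ge37$,* let $\ell$ be the least positive quadratic nonresidue modulo $p$. It is a prime other than $3$, and it satisfies the classical bound $\ell(\ell-1)<p$. The prime $p$ is inert in $\mathbb Q(\sqrt{-\ell})$. The class number $N$ of this field satisfies $2N\le M$:

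* If $\ell=2,7,11$, then $N=1$.
* If $\ell=5$, then $N=2$. Also $p\equiv1\pmod{24}$, so $p\ge73$.
* If $\ell\ge13$, Dirichlet's class number formula gives $2N\le\ell-1<p/13$.

*If $p=13$,* both $d=7$ and $d=8$ have $\delta=-1$. By (4), $13A(169,d)=J_{13}(x)-J_1(x)$, evaluated at the $j$-invariant $x=-3375$, respectively $x=8000$. These invariants differ by $13\cdot875$, and $dJ_{13}/dj\equiv0\pmod{13}$. Hence
$$A(169,8)-A(169,7)\equiv-875\not\equiv0\pmod{13}.$$
So $b_1$ is a unit for one of the two values of $d$. By (5), condition 1 holds for that $d$ with $n=m=1$.

**Passing to $m=1$.** In both cases we have found a $d$ such that, with $D=1$, condition 1 holds for every $n$.

Let $m\le M$, so that $p\nmid m$. The formula for $T(m)$ in weight $3/2$ expresses $A_m(1,p^{2n}d)$ as an integral combination of finitely many $\mathbf t(p^{2n}d')$. The $d'$ and the coefficients do not depend on $n$. Each $d'/d$ is the square of a rational $p$-adic unit, so $d'$ belongs to the same case as $d$.

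Thus, for every $n$, one of a fixed finite set of values $d'$ gives $v(X_n)=n$ with $m=1$. This proves (a). One such $d'$ must occur for infinitely many $n$, which proves (d). ∎

## 6. Proof of Corollary 4

Take $D=m=1$. The row $\delta=1$ is case S. Otherwise
$$\mathbf t_\infty(d)-a_n=\sum_{k\ge n}X_k\quad(\delta=-1),\qquad \mathbf t_\infty(d)-a_n=\sum_{k\ge n+1}X_k\quad(\delta=0).$$
The bound of Theorem 1 for $X_k$ increases strictly with $k$. So the table follows from Theorem 1, and the optimality of its first two rows follows from Theorem 2(a).

For completeness we evaluate the limit when $p\in\{2,3,5,7,13\}$ and $\delta\ne1$. There is a single supersingular disc, and it contains all the $j(E_Q)$. It also contains a point $x_0\in\mathbb Z_p$ with $(j-x_0)\Delta\equiv1\pmod p$. Indeed, we may take this form to be $E_4^3$ for $p\le5$, $E_6^2$ for $p=7$, and $E_{12}$ for $p=13$. Its logarithm then has coefficients in $\mathbb Z_p$.

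Now use the standard identities
$$\log\big(q(j-x)\big)=-\sum_{k\ge1}J_k(x)\frac{q^k}k,\qquad \log(\Delta/q)=-24\sum_{k\ge1}\sigma_1(k)\frac{q^k}k.$$
Adding them at $x=x_0$ gives $J_{p^n}(x_0)\equiv-24\sigma_1(p^n)\pmod{p^n}$. Hence $J_{p^n}(x_0)\to24/(p-1)$.

Differentiating the first identity in $x$ shows that $dJ_k/dx\in k\,\mathbb Z[x]$. So if $v(x-x_0)>0$, Taylor expansion at $x_0$ gives
$$v\big(J_{p^n}(x)-J_{p^n}(x_0)\big)\ge n+\min_{l\ge1}\big(l\,v(x-x_0)-v(l)\big),$$
which tends to infinity with $n$. Therefore $y_n\to\frac{24}{p-1}H(d)$. By (4), $a_n\to\frac{24}{p-1}(1-\delta)H(d)$. ∎
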